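\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{Classification and Global Stability of Stationary Profiles\\ for a Follow-the-Leader Model on Rough Roads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Follow-the-Leader (FtL) model with a speed limit that is constant on each side of a bounded stretch of road and merely measurable inside it. We find all stationary profiles. They exist exactly for fluxes up to a capacity $F$, and those with a given flux form a closed ordered interval. For a single jump in the speed limit, the top of this interval is an oscillating congested profile, which had been claimed not to exist. We then prove that the profiles attract every solution that has mean densities at infinity and a positive limiting flux, and we identify the limit. The proof rests on an error estimate of order $\sqrt\ell$, in the car length $\ell$, between the FtL model and the conservation law with discontinuous flux.
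\end{abstract}

\section{Introduction}

Consider cars of length $\ell$ at positions $z_i(t)$, $i\in\mathbb Z$, with $z_{i+1}-z_i\ge\ell$. The Follow-the-Leader (FtL) model is
\begin{equation}\label{ftl}
\dot z_i=k(z_i)\,\phi(\rho_i),\qquad \rho_i=\frac{\ell}{z_{i+1}-z_i}.
\end{equation}
Following Shen~\cite{Shen}, we assume that $\phi\in C^2([0,1])$ and
\[
\phi(0)=1,\quad \phi(1)=0,\quad \phi'<0,\qquad f''\le -c_0<0\quad\text{for } f(\rho)=\rho\,\phi(\rho).
\]
Let $f^*=f(\rho^*)$ be the maximum of $f$. The speed limit $k$ is any Borel function with
\begin{equation}\label{road}
0<k_{\min}\le k\le k_{\max},\qquad k(x)=V_-\ \text{ for }x<-L,\qquad k(x)=V_+\ \text{ for }x\ge0 .
\end{equation}
The road studied in~\cite{Shen} is the \emph{single jump}: $L=0$ and $V_-\ne V_+$.

A stationary profile is a function $Q$ along which the cars can move, in the sense that $\rho_i(t)=Q(z_i(t))$. Writing $x^\sharp=x+\ell/Q(x)$, this leads to the delay equation
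\begin{equation}\label{dde}
Q'(x)=\frac{Q(x)^2}{\ell}\left[1-\frac{k(x^\sharp)\,\phi(Q(x^\sharp))}{k(x)\,\phi(Q(x))}\right].
\end{equation}
Equivalently, the travel time from $x$ to $x^\sharp$ does not depend on $x$~\cite[Lemma 2.2]{Shen}. We use this integrated form, and impose no conditions at infinity.

\begin{definition}
A \textbf{profile with flux} $\bar f>0$ is a continuous $Q:\R\to(0,1)$ such that
\begin{equation}\label{prof}
\int_x^{x+\ell/Q(x)}\frac{dy}{k(y)\,\phi(Q(y))}=\tau:=\frac{\ell}{\bar f}\qquad\text{for all }x\in\R.
\end{equation}
\end{definition}

Set $f_\pm=V_\pm f$ and $F_0=\min\{V_-,V_+\}f^*$. For $\bar f\le F_0$, let $\rho_1^\pm\le\rho^*\le\rho_2^\pm$ be the roots of $f_\pm=\bar f$. There are four candidates for the pair $(Q(-\infty),Q(+\infty))$:
\[
\text{A: }(\rho_1^-,\rho_2^+),\qquad \text{B: }(\rho_1^-,\rho_1^+),\qquad
\text{C: }(\rho_2^-,\rho_2^+),\qquad \text{D: }(\rho_2^-,\rho_1^+).
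\]
For the single jump, Shen constructs one profile in Case B. In Case A she constructs a family of profiles with $Q(0)\le\min\{\rho_2^-,\rho_2^+\}$, and gives a stability result for data confined between two of them. She states that Cases C and D have no profile. The sharp range of $Q(0)$, stability for larger sets of data, and the limit $\ell\to0$ are left open there.

We address these questions for every road~\eqref{road}.
\begin{itemize}
\item Theorem~\ref{th:class} lists all profiles. They exist if and only if $\bar f\le F$, for a constant $F\le F_0$, and they are parametrized by $Q(0)$ in a closed interval $[\rho_1^+,q_*]$. For $\bar f<F$, the two endpoints give Cases B and C, and the interior gives Case A.
\item For the single jump, $q_*$ lies strictly between $\rho_2^-$ and $\rho_2^+$ (Theorem~\ref{th:jump}). The Case C profile oscillates on its way to $\rho_2^-$. This corrects the nonexistence statements in \cite[Theorem 3.4 and Section 4.3]{Shen}, whose argument overlooks oscillating tails.
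\item Theorem~\ref{th:err} compares the FtL model with the conservation law. The error in the cumulative density is $O(\ell+\sqrt{\ell t})$, uniformly over all initial data.
\item Theorem~\ref{th:glob} is the main result. It gives convergence to the profiles as $t\to\infty$, assuming only that the initial data have mean densities at $\pm\infty$ that produce a positive flux. In Case A, Theorem~\ref{th:A} selects the limit by a conserved mass and gives uniform convergence on the whole road.
\end{itemize}

On a uniform road, traveling waves were studied in~\cite{GM,SS}, and the limit $\ell\to0$ in~\cite{DR,HR}. See~\cite{DS} for smooth $k$ and~\cite{CS} for profiles of a nonlocal model. The qualitative limit $\ell\to0$ across a local perturbation or a junction, with an effective flux limiter, is known: see Forcadel and Salazar~\cite{FS}, Cardaliaguet and Forcadel~\cite{CF}, and the recent work of Ancona, Cardaliaguet and Cesaroni~\cite{ACC}, of which we have seen only excerpts. We claim no novelty for that limit. To our knowledge the rate, the classification and the large-time results are new.

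Several ideas are borrowed. The period and the travel-time proof that profiles do not cross come from~\cite{Shen}. Away from the rough stretch, \eqref{prof} reduces to an equation of Cooke and Yorke~\cite{CY}. Deducing large-scale regularity and a Liouville property from a macroscopic approximation is a strategy from homogenization~\cite{AL,AS}. Theorem~\ref{th:A} is analogous to the $L^1$ stability of viscous shocks~\cite{FrS}.

Section 2 collects technical lemmas. The profiles are classified in Section 3, the error estimate is proved in Section 4, and stability is treated in Section 5. Section 6 contains concluding remarks.

\section{Technical Lemmas}

After rescaling $t$ and $x$ we take $\ell=1$. Let $s_i=z_{i+1}-z_i$, and set $v(s)=\phi(1/s)$ for $s\ge1$ and $v(s)=0$ for $s\le1$. Then $v$ is bounded and Lipschitz. On $[1,\infty)$ we have $v'>0$ and $v''=s^{-3}f''(1/s)<0$. With the bi-Lipschitz map $K(x)=\int_0^xdy/k(y)$, the model becomes
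\[
\frac{d}{dt}K(z_i)=v(z_{i+1}-z_i).
\]
This is a Lipschitz system for the bounded sequence $K(z_i(t))-K(z_i(0))$. It has a unique global solution, and $s_i\ge1$ is preserved. We write $r^\pm=\max\{\pm r,0\}$ for the positive and negative parts of a number.

\begin{lemma}\label{lm:max}
Let $e_i(t)$ be Lipschitz uniformly in $i$, with $e_i(0)\le0$ and $\dot e_i\le A+C(e_{i+1}-e_i)^+$ a.e., where $A,C\ge0$. Then $e_i(t)\le At$.
\end{lemma}
\begin{proof}
The functions $E_i=(e_i-At)^+$ are uniformly bounded on bounded time intervals, and $\dot E_i\le CE_{i+1}$. Iterating $n$ times gives $E_i(t)\le \mathrm{const}\cdot(Ct)^n/n!\to0$.
\end{proof}

For a profile $Q$ we put $s=1/Q$ and $T(x)=\int_0^x dy/(k\,v(s))$, and we call $Z=T^{-1}$ its \emph{trajectory}. Then \eqref{prof} is equivalent to
\begin{equation}\label{Z}
\frac{d}{dt}K(Z(t))=v(\sigma(t)),\qquad \sigma(t):=Z(t+\tau)-Z(t),\qquad Z(0)=0,
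\end{equation}
together with $\sigma>1$. We have $\sigma=s\circ Z\le\tau k_{\max}$, and $z_i(t)=Z(t+i\tau)$ solves~\eqref{ftl}. Every solution of~\eqref{Z} satisfies
\begin{equation}\label{gron}
\sigma'\ge -C(\sigma-1)^+ ,
\end{equation}
so the inequality $\sigma>1$ propagates forward in time.

A \emph{window} is a closed time interval of length $\tau$. If $k(Z)=V$ on the window $[t,t+\tau]$, then
\begin{equation}\label{ren}
\sigma(t)=\frac1\tau\int_t^{t+\tau}g(\sigma(r))\,dr,\qquad g=\tau Vv .
\end{equation}
Solutions of~\eqref{ren} also satisfy~\eqref{gron}. The function $g$ has positive fixed points only if $\bar f\le Vf^*$. They are then $a=1/\rho_2\le b=1/\rho_1$, where $\rho_1\le\rho_2$ solve $Vf=\bar f$. For $s>0$ we have $g(s)\ge s$ exactly on $[a,b]$. Moreover $g'(a)>1>g'(b)$ if $a<b$, and $g'(a)=1$ if $a=b$. We write $g_\pm,a_\pm,b_\pm$ when $V=V_\pm$.

Backward in time, \eqref{ren} is a Volterra equation, so it has unique backward solutions. Gronwall's inequality also gives a comparison property.
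\begin{itemize}
\item[(P)] Let \eqref{ren} hold for $t\le t_0$. If $g(c)\ge c$ and $\sigma\ge c$ on $[t_0,t_0+\tau]$, then $\sigma\ge c$ for $t\le t_0$. The same holds with the three inequalities involving $c$ reversed.
\end{itemize}

\begin{lemma}[cf.~\cite{CY}]\label{lm:lim}
If $\sigma\ge1$ solves \eqref{ren} on a half-line, then $\bar f\le Vf^*$, and $\sigma$ tends to $a$ or $b$ at the infinite end.
\end{lemma}
\begin{proof}
We have $\tau\sigma'(t)=g(\sigma(t+\tau))-g(\sigma(t))$. If $G'=g$, then
\[
\frac{d}{dt}\left[G(\sigma(t))-\frac1{2\tau}\int_t^{t+\tau}g(\sigma)^2\,dr\right]=-\frac\tau2\,\sigma'(t)^2 .
\]
The bracket is bounded, so $\sigma'\in L^2$. Since $\sigma'$ is Lipschitz, it tends to $0$. By~\eqref{ren}, $\sigma-g(\sigma)\to0$. As $\sigma$ is continuous and there are at most two fixed points, it converges to one of them.
\end{proof}

The difference $u$ of two solutions of~\eqref{ren} satisfies
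\begin{equation}\label{lin}
u(t)=\frac1\tau\int_t^{t+\tau}p(r)\,u(r)\,dr,
\end{equation}
where $p$ is a difference quotient of $g$.

\begin{lemma}[\textbf{Oscillating solutions}]\label{lm:osc}
For each $p_0>0$ there are $\ve>0$ and $\lambda<1$ with the following property. Suppose that \eqref{lin} holds on $[t-\tau,t]$, that $u$ has a zero in this window, and that $|p-p_0|\le\ve$ on $[t-\tau,t+\tau]$. Then $|u(t)|\le\lambda\max_{[t,t+\tau]}|u|$.
\end{lemma}
\begin{proof}
Integrate $\tau u'(r)+p(r)u(r)=p(r+\tau)u(r+\tau)$ from the zero up to $t$. The right side involves only values of $u$ on $[t,t+\tau]$. This gives the claim with $\lambda=\frac{p_0+\ve}{p_0-\ve}(1-e^{-(p_0-\ve)})$, which is less than $1$ for small $\ve$.
\end{proof}

\begin{lemma}\label{lm:half}
Let $\bar f\le Vf^*$ and $\alpha>1$. Equation \eqref{ren} has a solution on $[0,\infty)$ with $\sigma(0)=\alpha$ if and only if $\alpha\le b$, and the solution is unique. If $\alpha=b$, it is constant. If $\alpha<b$, it tends to $a$ and is constant or strictly monotone.

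Consequently, on the uniform road $k\equiv V$, every profile is one of the constants $\rho_1,\rho_2$, or increases strictly from $\rho_1$ to $\rho_2$.
\end{lemma}
\begin{proof}
By \eqref{gron}, $\sigma>1$. The supremum $M$ of $\sigma$ satisfies $M\le g(M)$, so $\sigma\le b$. If $\sigma(0)=b$, then \eqref{ren} forces $\sigma\equiv b$. Suppose that $\sigma\to b>a$. For large $t_0$, the number $m=\inf_{t\ge t_0}\sigma$ satisfies $m>a$ and $m\ge g(m)$. Thus $m=b$, and $\sigma\equiv b$ by backward uniqueness. Hence $\alpha<b$ implies $\sigma\to a$.

Let $u$ be the difference of two solutions with the same $\alpha<b$. In \eqref{lin} we have $p>0$ and $p\to g'(a)$. If $u$ had no zero in some window, then \eqref{lin} would fail at the last zero before that window; such a zero exists because $u(0)=0$. So Lemma~\ref{lm:osc} applies for all large $t$, and gives $\sup_{t\ge t_0}|u|\le\lambda\sup_{t\ge t_0}|u|$. Thus $u=0$ for large $t$, and hence everywhere. By this uniqueness, a solution that takes some value twice is eventually periodic. It converges, so it is constant.

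For existence, prescribe $\sigma=c\in[0,b]$ on $(n,\infty)$ and solve \eqref{ren} backward. The value $\sigma(0)$ is continuous in $c$, and equals $0$ for $c=0$ and $b$ for $c=b$. Choose $c$ so that $\sigma(0)=\alpha$. These solutions are uniformly Lipschitz on $[0,n]$, so a subsequence converges as $n\to\infty$. The last assertion follows from the first part and Lemma~\ref{lm:lim}.
\end{proof}

\section{Existence and Uniqueness of the Profiles}

\subsection{The initial value problems}

By Lemma~\ref{lm:lim}, the flux of any profile is at most $F_0$. Fix $\bar f\le F_0$ and $\alpha\in(1,b_+]$. Lemma~\ref{lm:half} gives exactly one solution of \eqref{Z} on $t\ge0$ with $\sigma(0)=\alpha$. It extends uniquely to $t<0$ by the method of steps, since each step is a Lipschitz ODE for $K(Z)$. Denote the result by $Z_\alpha,\sigma_\alpha$. By uniqueness and the Arzel\`a--Ascoli theorem, it depends continuously on $(\alpha,\bar f)$, locally uniformly in $t$.

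Call $\alpha$ \emph{admissible} if $\sigma_\alpha>1$ on $\R$. Profiles correspond one-to-one to admissible values, with $Q(0)=1/\alpha$. We write $s_\alpha=\sigma_\alpha\circ Z_\alpha^{-1}$ on the part of the trajectory where $\sigma_\alpha>1$.

\begin{lemma}\label{lm:adm}
\begin{itemize}
\item[(a)] The non-admissible pairs $(\alpha,\bar f)$ form a relatively open set. For fixed $\bar f$, values $\alpha$ close to $1$ are not admissible.
\item[(b)] If $\tilde\alpha>\alpha$, then $s_{\tilde\alpha}>s_\alpha$ on $x\ge0$.
\item[(c)] Let $s:\R\to(1,\infty)$ be continuous, with $\int_x^{x+s(x)}dy/(k\,v(s))\le\tau$ for all $x$. If $s_\alpha>s$ on $x\ge0$, then $\alpha$ is admissible and $s_\alpha>s$ on $\R$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $\sigma_\alpha(t_0)\le1$, then $\sigma_\alpha\le1$ for $t\le t_0$ by \eqref{gron}. So $Z_\alpha$ is constant there and $\sigma_\alpha(t_0-\tau)=0$. The inequality $\sigma_\alpha(t_0-\tau)<1$ survives perturbation. Also, \eqref{gron} gives $v(\sigma_\alpha)\le C(\alpha-1)$ on $[-\tau,0]$. Hence $\sigma_\alpha(-\tau)\le C(\alpha-1)<1$ for $\alpha$ near $1$.

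(b) If the graphs met at some $x\ge0$, Lemma~\ref{lm:half} and backward uniqueness would make the two trajectories time translates of each other. Since both vanish only at $t=0$, they would coincide.

(c) Otherwise there is a last time at which $\sigma_\alpha=s(Z_\alpha)$. At the corresponding point $x$ we get the contradiction
\[
\tau=\int_x^{x+s(x)}\frac{dy}{k\,v(s_\alpha)}<\int_x^{x+s(x)}\frac{dy}{k\,v(s)}\le\tau.\qedhere
\]
\end{proof}

\subsection{The boundary value problems}

\begin{theorem}[\textbf{Classification}]\label{th:class}
There is a number $F\in[k_{\min}f^*,F_0]$ such that a profile with flux $\bar f>0$ exists if and only if $\bar f\le F$. For each such $\bar f$ there is $q_*\in[\rho_1^+,1)$ with the following properties.
\begin{itemize}
\item[(i)] A profile with $Q(0)=q$ exists if and only if $\rho_1^+\le q\le q_*$. It is unique, and we denote it by $Q_q$. For every $x$, the map $q\mapsto Q_q(x)$ is continuous and strictly increasing.
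\item[(ii)] If $q=\rho_1^+$, then $Q_q\equiv\rho_1^+$ on $x\ge0$. Otherwise $Q_q$ is monotone on $x\ge0$ and $Q_q(+\infty)=\rho_2^+$.
\item[(iii)] $Q_q(-\infty)=\rho_1^-$ for $q<q_*$, and $Q_{q_*}(-\infty)=\rho_2^-$.
\item[(iv)] If $\bar f<F$, then $q_*>\rho_1^+$ and all these limits are approached exponentially fast. If $\bar f=F<F_0$, then $q_*=\rho_1^+$.
\end{itemize}
Moreover, each profile satisfies
\begin{equation}\label{tail}
|Q(x)-Q(-\infty)|+|Q'(x)|=O(1/|x|)\qquad\text{as }x\to-\infty .
\end{equation}
\end{theorem}

We denote the lowest and highest profiles by $Q^\flat=Q_{\rho_1^+}$ and $Q^\sharp=Q_{q_*}$.

\begin{proof}
\textbf{Step 1.} If $\bar f<k_{\min}f^*$, then Lemma~\ref{lm:adm}(c) with $s\equiv1/\rho^*$ shows that $b_+$ is admissible. Let $F$ be the supremum of the fluxes of all profiles. For $\bar f<F$, apply Lemma~\ref{lm:adm}(c) with $s=1/Q$, where $Q$ is a profile with larger flux. It shows again that $b_+$ is admissible. By Lemma~\ref{lm:adm}(a), this remains true for $\bar f=F$.

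For $\bar f\le F$, Lemma~\ref{lm:adm} now shows that the admissible set is an interval $[\alpha_*,b_+]$ with $\alpha_*>1$, and that the profiles are strictly ordered. With $q_*=1/\alpha_*$, this gives (i). Lemma~\ref{lm:half} gives (ii).

\step2 Call $[t_0,t_0+\tau]$ a \emph{left window} if $Z_\alpha(t_0+\tau)<-L$. Then \eqref{ren} holds with $g_-$ for $t\le t_0$. Say that $\alpha$ is of \emph{type I} if $\sigma_\alpha>a_-$ on some left window. This condition is open in $(\alpha,\bar f)$. By (P), $\sigma_\alpha\ge c$ at all earlier times, where $c$ is the smaller of $b_-$ and the minimum of $\sigma_\alpha$ on the window. Thus $\alpha$ is admissible, and $\sigma_\alpha(-\infty)=b_-$ by Lemma~\ref{lm:lim}.

If $\sigma_\alpha<a_-$ on a left window, then (P) gives $\sigma_\alpha\le c<a_-$ at all earlier times. By Lemma~\ref{lm:lim}, $\alpha$ is not admissible.

Hence, if $\alpha$ is admissible but not of type I, then $u=\sigma_\alpha-a_-$ has a zero in every left window. Call this \emph{type II}. Then $u(-\infty)=0$ by Lemma~\ref{lm:lim}. Lemma~\ref{lm:osc} gives $\sup_{r\le t}|u|\le\lambda\sup_{r\le t+\tau}|u|$ for very negative $t$, so $u$ decays exponentially. Since type I is an open condition, $\alpha_*$ is of type II.

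\step3 We show that no $\alpha>\alpha_*$ is of type II, which proves (iii). Suppose otherwise. Then $s=s_{\alpha_*}$ and $\tilde s=s_\alpha>s$ both equal $a_-+O(e^{\gamma x})$ as $x\to-\infty$, for some $\gamma>0$. Put $d=1/v(s)-1/v(\tilde s)>0$. For very negative $x$, subtracting the two identities \eqref{prof} gives
\[
\int_x^{x+s(x)}d(y)\,dy=\int_{x+s(x)}^{x+\tilde s(x)}\frac{dy}{v(\tilde s(y))}
=\frac{\tilde s(x)-s(x)}{v(a_-)}\,\big(1+O(e^{\gamma x})\big).
\]
Also $d(x)=(\tilde s(x)-s(x))\,v'(a_-)\,v(a_-)^{-2}(1+O(e^{\gamma x}))$, and $a_-v'(a_-)/v(a_-)=g_-'(a_-)\ge1$. Therefore
\begin{equation}\label{avg}
d(x)\ge\frac{1-C_1e^{\gamma x}}{s(x)}\int_x^{x+s(x)}d(y)\,dy .
\end{equation}
Let $\beta(x)=1+Ae^{\gamma x}$, where $A(e^{\gamma/2}-1)=2C_1$. Its mean over $[x,x+s(x)]$ is at least $1+Ae^{\gamma/2}e^{\gamma x}$. So there is $x_0$ such that, for $x\le x_0$, \eqref{avg} holds and $\beta$ satisfies the reverse inequality. Choose $c>0$ with $d>c\beta$ on $[x_0,x_0+\tau k_{\max}]$. Since $d(-\infty)=0$, there is a largest $x<x_0$ with $d(x)=c\beta(x)$. At that point \eqref{avg} gives $d(x)>c\beta(x)$, a contradiction.

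\step4 Let $\bar f<F$. The comparison in Step 1 gives $s_{b_+}>1/Q$ for a profile $Q$ with larger flux. By Lemma~\ref{lm:lim}, $1/Q(-\infty)>a_-$. So $b_+$ is of type I, and $\alpha_*<b_+$. If instead $\bar f=F<F_0$, then $b_+$ cannot be of type I, since openness would give profiles with larger flux. Hence $\alpha_*=b_+$.

It remains to prove the rates. Let $a_+<b_+$ and $\alpha<b_+$. Then $u=\sigma_\alpha-a_+$ is monotone on $t\ge0$, and \eqref{lin} gives $|u(t)|\ge p\,|u(t+\tau)|$ for large $t$, with a constant $p>1$. For type I with $a_-<b_-$, the function $u=\sigma_\alpha-b_-$ satisfies $|u(t)|\le p\max_{[t,t+\tau]}|u|$ for very negative $t$, with $p<1$. In both cases $u$ decays exponentially.

For type I with $a_-=b_-$, put $M(t)=\sup_{r\le t}\sigma_\alpha-a_-\ge0$. Strict concavity of $g_-$ gives $M(t-\tau)\le M(t)-cM(t)^2$, so $M(t)=O(1/|t|)$. Since $|Z_\alpha(t)|\le k_{\max}|t|$, all these rates carry over to the variable $x$. The bound on $Q'$ in \eqref{tail} then follows from~\eqref{dde}.
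\end{proof}

\begin{remark}
If $k\ge\min\{V_-,V_+\}$, then $F=F_0$. On the other hand, suppose that $k\le V=V_\pm$, with strict inequality on a set of positive measure. Then $F<F_0$, so the only profile with flux $F$ belongs to Case D. Indeed, suppose that $b_+=1/\rho^*$ were admissible for $\bar f=F_0$. Gronwall's inequality gives $\sigma\le1/\rho^*$. Equality at a time $t$ forces $\sigma=1/\rho^*$ and $k(Z)=V$ a.e.\ on $[t,\infty)$. Thus $\sigma<a_-$ on left windows, which Step 2 excludes.
\end{remark}

\subsection{The single jump}

\begin{theorem}\label{th:jump}
Let $L=0$ and $V_-\ne V_+$. Then $F=F_0$, and for every $\bar f\in(0,F_0]$,
\[
\min\{\rho_2^-,\rho_2^+\}<q_*<\max\{\rho_2^-,\rho_2^+\}.
\]
The function $Q^\sharp-\rho_2^-$ takes both signs on every interval $[x,x^\sharp]\subset(-\infty,0)$. For $\bar f<F_0$, the profiles of Case A are those with $\rho_1^+<Q(0)<q_*$, Cases B and C have exactly one profile each, and Case D has none.
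\end{theorem}
\begin{proof}
Here $k_{\min}f^*=F_0$, $a_-\ne a_+$ and $a_-<b_+$. For $t\in[-\tau,0]$ we have
\[
\sigma_\alpha(t)-a_-=\int_t^0V_-\big[v(\sigma_\alpha)-v(a_-)\big]dr+J(t),\qquad
J(t)=\int_0^{t+\tau}\Big[V_+v(\sigma_\alpha)-\frac{a_-}{\tau}\Big]dr .
\]
If $J>0$ on $(-\tau,0)$, then Gronwall's inequality and \eqref{ren} give $\sigma_\alpha>a_-$ for all $t<0$, so $\alpha$ is of type I. If $J<0$ there, then $\sigma_\alpha<a_-$ for all $t<0$, so $\alpha$ is not admissible.

For $\alpha=a_+$, the function $J$ has the sign of $a_+-a_-$. For $\alpha=a_-$, it vanishes at both endpoints, and $\sigma_\alpha$ moves strictly monotonically from $a_-$ to $a_+$ on $t\ge0$. So $J$ is strictly convex if $a_-<a_+$ and strictly concave if $a_->a_+$, and it has the sign of $a_--a_+$. Thus the larger of $a_\pm$ is of type I and the smaller is not admissible. Hence $\alpha_*$ lies strictly between them.

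Suppose that $u=\sigma_{\alpha_*}-a_-$ does not take both signs on some left window. By (P), it keeps the same weak sign at earlier times. It has a zero there, so by \eqref{ren} it vanishes on a whole window. Differentiating \eqref{ren} propagates $u=0$ forward up to $t=0$. This gives $\alpha_*=a_-$, which we have excluded. The last assertion follows from Theorem~\ref{th:class}.
\end{proof}

\section{Comparison with the Conservation Law}

Given a solution of \eqref{ftl}, define its \emph{counting function} by $N(t,z_i(t))=-i$ and linear interpolation in $x$. Then $-N_x=\rho_i\in(0,1]$ on $(z_i,z_{i+1})$. Its macroscopic counterpart is
\begin{equation}\label{U}
U(t,x)=\inf_{\gamma(t)=x}\left\{U_0(\gamma(0))+\int_0^t\mathcal L(\gamma,\dot\gamma)\,dr\right\}.
\end{equation}
Here $U_0$ is nonincreasing and $1$-Lipschitz, the paths $\gamma$ are Lipschitz, and
\[
\mathcal L(x,u)=\mathcal L_\pm(u):=\max_{0\le\rho\le1}\big[f_\pm(\rho)-u\rho\big]\quad\text{for }\pm x>0,\qquad \mathcal L(0,u)=F .
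\]
This is the control formula for the solution of $U_t=f_\pm(-U_x)$ with flux limiter $F$ at the origin~\cite{IM}. The density $-U_x$ is the corresponding entropy solution of $\rho_t+f_\pm(\rho)_x=0$; see~\cite{CFGM}. These facts serve only to interpret the next theorem. The proofs use nothing but \eqref{U}.

\begin{theorem}[\textbf{Error estimate}]\label{th:err}
There is a constant $C$, depending only on $\phi$ and $k$, such that for every solution of \eqref{ftl}, with $U_0=N(0,\cdot)$,
\[
|N(t,x)-U(t,x)|\le C(1+\sqrt t\,)\qquad\text{for all }t\ge0,\ x\in\R .
\]
\end{theorem}

To restore the car length, take the speed limit $k(x/\ell)$, which for the single jump is just $k(x)$, and set $N^\ell(t,z_i(t))=-i\ell$. For any datum $U_0$ as above, rescaling gives
\[
|N^\ell(t,x)-U(t,x)|\le\|N^\ell(0,\cdot)-U_0\|_\infty+C\big(\ell+\sqrt{\ell t}\,\big).
\]

\begin{lemma}\label{lm:U}
The function $U$ is Lipschitz, with $U(0,\cdot)=U_0$ and $0\le-U_x\le1$. It satisfies $U_t\le f_\pm(-U_x)$ a.e.\ on $\pm x>0$, and $\frac d{dt}U(t,0)\le F$. Moreover,
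\begin{equation}\label{semi}
U(t+h,x)-2U(t,x)+U(t-h,x)\le Ch^2/t\qquad\text{for }0\le h<t .
\end{equation}
\end{lemma}
\begin{proof}
Along any path, $\dot\gamma^-\le\mathcal L\le\dot\gamma^-+C$ a.e. Hence $U_0\le U\le U_0+Ct$. Reparametrizing paths shows that $U(\lambda t,x)$ is given by \eqref{U} with $\mathcal L$ replaced by $\mathcal L^\lambda$, which is built from $\lambda f_\pm$ and $\lambda F$. Since $0\le\partial_\lambda\mathcal L^\lambda\le C$, we get $0\le U_t\le C$.

If $\rho_0$ is the maximizer in $\mathcal L_\pm(u)$, uniform concavity gives
\[
\mathcal L_\pm^{1+\ve}(u)\le\mathcal L_\pm(u)+\ve f_\pm(\rho_0)+\max_\rho\big[C|\ve||\rho-\rho_0|-c|\rho-\rho_0|^2\big].
\]
Thus $\mathcal L^{1+\ve}+\mathcal L^{1-\ve}\le2\mathcal L+C\ve^2$. Taking $\ve=h/t$ and a nearly optimal path for $U(t,x)$ yields \eqref{semi}.

Appending a fast segment to a path gives $U(t,x+y)\le U(t,x)+y^-$, so $0\le-U_x\le1$. At a point of differentiability with $\pm x>0$, appending a short segment of slope $u=f_\pm'(-U_x)$ gives $U_t\le f_\pm(-U_x)$. Waiting at the origin gives the bound by $F$.
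\end{proof}

In the rest of this section, $Q$ is the lowest profile with flux $F$, and $\rho_\pm=Q(\pm\infty)$. Set $P=F/(k\,\phi(Q))$. This function lies between two positive constants, equals $\rho_+$ on $x\ge0$, and satisfies
\begin{equation}\label{P}
\int_x^{x+1/Q(x)}P\,dy=1,\qquad |P-\rho_-|+|P'|=O(1/|x|)\quad\text{as }x\to-\infty .
\end{equation}
Let $\delta\ge\delta_0$, where $\delta_0>L+1+k_{\max}/F$ is a large constant. A Lipschitz function $\psi(t,x)$, nonincreasing in $x$, is a \emph{test function} if each $x$ is assigned one of two types, according to the behavior of $\psi(t,y)$ on the strip $|y-x|\le\delta$.
\begin{itemize}
\item[(a)] There $\psi\in C^1$, $0\le-\psi_x\le1$ and $|\psi_{xx}|\le C_0/\delta$. We set $\mathcal F(t,x)=k(x)f(-\psi_x(t,x))$.
\item[(b)] There $\psi=m(t)-\int_0^yP$ with $m\in C^1$. We set $\mathcal F(t,x)=F$.
\end{itemize}

\begin{lemma}\label{lm:test}
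Let $\psi$ be a test function. There is $C$, depending only on $C_0,\phi,k$, such that for $t\ge t_1$:
\begin{itemize}
\item if $\psi_t\le\mathcal F+C_0/\delta$, and $\psi\le N$ at time $t_1$, then $\psi\le N+1+C(t-t_1)/\delta$;
\item if $\psi_t\ge\mathcal F-C_0/\delta$, and $\psi\ge N$ at time $t_1$, then $\psi\ge N-1-C(t-t_1)/\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $e_i=\psi(t,z_i)+i$ and $\mu=\psi(t,z_i)-\psi(t,z_{i+1})$, so that $e_{i+1}-e_i=1-\mu$. Write $\dot e_i=\psi_t-\mathcal F-\Gamma$. We claim that
\begin{equation}\label{cons}
-C(1-\mu)^+-C/\delta\le\Gamma\le C(\mu-1)^++C/\delta .
\end{equation}
Given this, Lemma~\ref{lm:max} applied to $\pm e_i$ proves both estimates at the car positions. Monotonicity in $x$ extends them to all points, at the cost of the term $1$.

For type (a), let $\rho=-\psi_x(t,z_i)$. Then $\Gamma=k(z_i)\,\rho\,[\phi(1/s_i)-\phi(\rho)]$, and \eqref{cons} is clear if $\rho\le2/\delta$. Otherwise let $s'=\min\{s_i,2/\rho\}\le\delta$. We have $|\psi(t,z_i)-\psi(t,z_i+s')-\rho s'|\le Cs'^2/\delta$. If $\rho s_i\ge1$, then
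\[
0\le\Gamma\le C\rho^2\Big(1-\frac1{\rho s_i}\Big)\le C\rho^2(\rho s'-1)\le C(\mu-1)^++\frac{C\rho^2s'^2}{\delta}.
\]
If $\rho s_i<1$, then $s'=s_i$ and
\[
0\le-\Gamma\le \frac{C\rho}{s_i}(1-\rho s_i)\le C(1-\mu)^++\frac{C\rho s_i}{\delta}.
\]
Since $\rho s'\le2$, \eqref{cons} follows.

For type (b), let $\bar s=1/Q(z_i)\le\delta-1$. Then $\Gamma=F\,[v(s_i)/v(\bar s)-1]$. By \eqref{P}, $\mu-1$ has the sign of $s_i-\bar s$, and $|\mu-1|\ge c\min\{|s_i-\bar s|,1\}$. As $v$ is bounded and Lipschitz, \eqref{cons} follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:err}]
Fix the final time $\bar t$ and take $\delta=\delta_0(1+\sqrt{\bar t}\,)$. All errors in Lemma~\ref{lm:test} are then $O(\delta)$. Using a smooth cutoff, let $\tilde P$ equal $P$ on $[-3\delta,\infty)$ and $\rho_-$ on $(-\infty,-4\delta]$. By \eqref{P},
\[
|\tilde P-\rho_\pm|+|\tilde P'|\le C/\delta\quad\text{for }\pm x\ge\delta,\qquad\text{and}\qquad f_\pm(\rho_\pm)=F .
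\]

\step1 We prove $U\le N+C\delta$. Open a gap at the origin by setting
\[
\tilde U(t,x)=\begin{cases}U(t,0)-\rho_\pm x,&0\le\pm x\le6\delta,\\
U(t,x\mp6\delta)\mp6\delta\rho_\pm,&\pm x\ge6\delta .\end{cases}
\]
By Lemma~\ref{lm:U}, $\tilde U_t\le f_\pm(-\tilde U_x)$ a.e.\ on $\pm x>0$. Mollify $\tilde U$ with an even kernel of radius $\delta$ in $x$, and over the time interval $(t,t+1)$. By Jensen's inequality, the result $\hat U$ satisfies the same inequality for $\pm x\ge\delta$. Also $|\hat U_{xx}|\le C/\delta$, and $\hat U=m(t)-\rho_\pm x$ for $\delta\le\pm x\le5\delta$, where $m'\le F$.

Let $\psi=m(t)-\int_0^x\tilde P$ for $|x|\le5\delta$. For $\pm x\ge4\delta$, let $\psi$ be $\hat U$ plus the constant that makes the two definitions agree. This is a test function, of type (b) for $|x|\le2\delta$ and type (a) elsewhere. It satisfies $\psi_t\le\mathcal F+C/\delta$ and $|\psi-U|\le C\delta$. Apply Lemma~\ref{lm:test} to $\psi-C\delta$.

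\step2 Let $0\le t_1<t_2\le\bar t$ and $x_2=x_1+u(t_2-t_1)$, with $\pm x_1\ge0$ and $\pm x_2\ge0$ for the same sign. We claim that
\begin{equation}\label{seg}
N(t_2,x_2)\le N(t_1,x_1)+(t_2-t_1)\,\mathcal L_\pm(u)+C\delta .
\end{equation}
Let $\gamma(t)=x_1+u(t-t_1)\pm2\delta$. Take a smooth convex $\chi$ with $\chi(\xi)=\xi^-$ for $|\xi|\ge\delta$ and $\chi''\le C/\delta$, and put
\[
\psi=N(t_1,\gamma(t_1))+(t-t_1)\,\mathcal L_\pm(u)+\chi(x-\gamma(t)).
\]
Then $\psi\ge N$ at time $t_1$. With $\rho=-\psi_x$ we have $\psi_t=\mathcal L_\pm(u)+u\rho\ge f_\pm(\rho)$. Moreover $f_\pm(\rho)=k(x)f(\rho)$, because $k=V_\pm$ where $|x-\gamma|<\delta$ and $f(\rho)=0$ elsewhere. Lemma~\ref{lm:test}, with all points of type (a), gives \eqref{seg}.

\step3 We claim that
\begin{equation}\label{wait}
N(t_2,0)\le N(t_1,0)+F(t_2-t_1)+C\delta .
\end{equation}
If $F=F_0$, this is \eqref{seg} with $u=0$ on the slower side. If $F<F_0$, then $\rho_-=\rho_2^-$ and $\rho_+=\rho_1^+$ by Theorem~\ref{th:class}. Let $\hat P=\tilde P$ for $|x|\le4\delta$, $\hat P=1$ for $x\le-5\delta$, and $\hat P=0$ for $x\ge5\delta$. In between, interpolate smoothly and monotonically with $|\hat P'|\le C/\delta$. Then $f_\pm(\hat P)\le F+C/\delta$ for $\pm x\ge2\delta$. Lemma~\ref{lm:test}, applied to $\psi=N(t_1,0)+C\delta+F(t-t_1)-\int_0^x\hat P$, gives \eqref{wait}.

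\step4 Take any path in \eqref{U}. If it avoids the origin, use Jensen's inequality and \eqref{seg}. Otherwise let $t_1$ and $t_2$ be its first and last visits to the origin. Since $\mathcal L(\gamma,\dot\gamma)\ge F-\rho^*\dot\gamma$ a.e., the middle part costs at least $F(t_2-t_1)$. Apply \eqref{wait} to this part, and Jensen's inequality and \eqref{seg} to the other two. Taking the infimum over paths gives $N\le U+C\delta$.
\end{proof}

\section{Global Stability of the Profiles}

\subsection{Initial data with mean densities}

Assume only that the following limits exist in the stated ranges:
\begin{equation}\label{mean}
\rho^L=\lim_{i\to-\infty}\frac{i}{z_i(0)}\in(0,1],\qquad \rho^R=\lim_{i\to+\infty}\frac{i}{z_i(0)}\in[0,1).
\end{equation}
Define the demand $f^L$, the supply $f^R$ and the flux $\bar f>0$ by
\[
\hat\rho_-=\min\{\rho^L,\rho^*\},\quad \hat\rho_+=\max\{\rho^R,\rho^*\},\quad
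f^L=f_-(\hat\rho_-),\quad f^R=f_+(\hat\rho_+),\quad \bar f=\min\{f^L,f^R,F\}.
\]
The excluded values $\rho^L=0$ and $\rho^R=1$ are those that give $\bar f=0$. Below, all profiles have flux $\bar f$, and $\tau=1/\bar f$.

\begin{theorem}[\textbf{Global attraction}]\label{th:glob}
Assume \eqref{mean}. There is a function $q(t)\in[\rho_1^+,q_*]$ such that, for every $R>0$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{i:\,|z_i(t)|\le R}\big|\rho_i(t)-Q_{q(t)}(z_i(t))\big|=0 .
\end{equation}
\begin{itemize}
\item[(i)] If $f^L>\bar f$, one can take $Q_{q(t)}\equiv Q^\sharp$.
\item[(ii)] If $f^R>\bar f$, one can take $Q_{q(t)}\equiv Q^\flat$.
\end{itemize}
In cases (i) and (ii), $R$ may be replaced by any function $R(t)=o(t)$, provided that $q_*>\rho_1^+$ or $F<\min\{f^L,f^R\}$. This proviso always holds for the single jump.
\end{theorem}

Thus the solution converges to a single profile unless $f^L=f^R\le F$. When (i) and (ii) both apply, $\bar f=F<F_0$ and $Q^\flat=Q^\sharp$. There is no conflict with the instability reported in~\cite{Shen} for Case B, since those perturbations travel away from the jump.

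We first show that the flux is close to $\bar f$ over time intervals of fixed length.

\begin{lemma}\label{lm:win}
Assume \eqref{mean}. As $t\to\infty$,
\begin{equation}\label{macro}
N(t,0)=\bar ft+o(t),\qquad N(t,x)\ge\bar ft-\hat\rho_\pm x-o(t)\quad\text{uniformly for }0\le\pm x\le t .
\end{equation}
There is a constant $C$ such that, whenever $H\ge1$, $t_n\to\infty$ and $x_n=o(t_n)$,
\begin{equation}\label{win}
\limsup_{n\to\infty}\big|N(t_n+H,x_n)-N(t_n,x_n)-\bar fH\big|\le CH^{2/3}.
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1.} By Theorem~\ref{th:err}, it suffices to prove \eqref{macro} for $U$. We have $U_0(y)=-\rho^Ly+o(|y|)$ as $y\to-\infty$, and $U_0(y)=-\rho^Ry+o(y)$ as $y\to+\infty$. The constant path gives $U(t,0)\le Ft+O(1)$. If $f^L<F$, then $\rho^L<\rho^*$, and the straight path of slope $f_-'(\rho^L)$ gives $U(t,0)\le f^Lt+o(t)$. The case $f^R<F$ is symmetric.

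For small $\ve>0$, let $\bar f_\ve=\min\{F,f_-(\hat\rho_--\ve),f_+(\hat\rho_++\ve)\}$ and
\[
\psi(t,x)=\bar f_\ve t-(\hat\rho_\pm\pm\ve)x-C_\ve\qquad\text{for }\pm x\ge0 .
\]
For large $C_\ve$ we have $\psi(0,\cdot)\le U_0$. Along every path, $\frac d{dt}\psi(t,\gamma)\le\mathcal L(\gamma,\dot\gamma)$ a.e. Hence $U\ge\psi$. Since $\ve$ is arbitrary, \eqref{macro} follows.

\step2 Fix $x$, and let $\Delta(t,H)=N(t+H,x)-2N(t,x)+N(t-H,x)$ for $1\le H\le t/2$. Apply Theorem~\ref{th:err} and \eqref{semi} to the solution restarted at time $t-t'$, where $t'=\min\{t,2H^{4/3}\}\ge2H$. This gives
\begin{equation}\label{Delta}
\Delta(t,H)\le C\sqrt{t'}+CH^2/t'\le C\big(H^{2/3}+H^2/t\big).
\end{equation}
Let $A(t_1,t_2)=[N(t_2,x)-N(t_1,x)]/(t_2-t_1)$. Then
\[
A(t,t+2H)-A(t,t+H)=\frac{\Delta(t+H,H)}{2H},\qquad A(t-H,t)-A(t-2H,t)=\frac{\Delta(t-H,H)}{2H}.
\]
Fix $\eta\in(0,1/4)$. For large $t$, choose $H'=2^mH\in(\eta t/2,\eta t]$. Summing \eqref{Delta} over the dyadic scales from $H$ to $H'/2$ gives
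\[
A(t,t+H)\ge A(t,t+H')-C(H^{-1/3}+\eta),\qquad A(t-H,t)\le A(t-H',t)+C(H^{-1/3}+\eta).
\]
Take $x=x_n$. Use the first inequality at $t=t_n$ and the second at $t=t_n+H$. The averages over length $H'$ tend to $\bar f$, by \eqref{macro} and the Lipschitz bound in $x$. Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{win}.
\end{proof}

\begin{lemma}[\textbf{Every limit is a profile}]\label{lm:liou}
Assume \eqref{mean}, and let $t_n\to\infty$ and $z_{i_n}(t_n)=o(t_n)$. If $z_{i_n}(t_n)$ is bounded, set $x_n=0$ and $\tilde k=k$. If it tends to $\pm\infty$, set $x_n=z_{i_n}(t_n)$ and $\tilde k\equiv V_\pm$. Then, along a subsequence,
\[
z_{i_n+j}(t_n+t)-x_n\ \longrightarrow\ Z(t+t_0+j\tau)\qquad\text{locally uniformly in }(j,t),
\]
where $t_0\in\R$ and $Z$ is the trajectory of a profile with flux $\bar f$ on the road $\tilde k$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} Fix $H$ with $\bar fH-CH^{2/3}>2$, and write $i=i_n$, $t=t_n$. For large $n$, \eqref{win} at the point $z_i(t)$ gives
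\[
z_{i+2}(t-H)\le z_i(t)\le z_{i-2}(t+H).
\]
Hence $s_{i-1}(t)$ and $s_i(t)$ are at most $k_{\max}H$. Also, car $i+1$ has advanced by at least $1$ during $[t-H,t]$. Since $\dot s_i\ge\dot z_{i+1}-C(s_i-1)$, we get $s_i(t)\ge1+e^{-CH}$.

By induction, these bounds apply to every car $i_n+j$, at any fixed time shift. So a subsequence converges to a solution $\{\zeta_j(t)\}$ on the road $\tilde k$, defined for all $t\in\R$. Its spacings lie in $[1+c,C]$, and its counting function satisfies
\begin{equation}\label{win2}
|N(t+H,x)-N(t,x)-\bar fH|\le CH^{2/3}\qquad\text{for all }t,\ x\text{ and }H\ge1 .
\end{equation}

\step2 Define the headway $h_j(t)$ by $\zeta_j(t+h_j(t))=\zeta_{j+1}(t)$. It lies between two positive constants. Let $\bar h=\sup_{j,t}h_j(t)$. Translate along a maximizing sequence in time and index, and also in space if the positions are unbounded. In the limit we get a solution $\hat\zeta$, on the road $\tilde k$ or a uniform road, with the same bounds. With $K$ denoting the map for that road,
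\[
d_j(t):=K(\hat\zeta_j(t+\bar h))-K(\hat\zeta_{j+1}(t))\ge0,\qquad d_0(0)=0 .
\]
Since $v'$ lies between positive constants on $[1+c,C]$, we have $\dot d_j\ge c\,d_{j+1}-C\,d_j$. It follows successively that $d_j(t)=0$ for all $j\ge0$ and $t\le0$. Hence $\hat\zeta_j(-j\bar h)=\hat\zeta_0(0)$ for all $j\ge0$. At this point, \eqref{win2} gives $|j-\bar fj\bar h|\le C(j\bar h)^{2/3}$ for large $j$. So $\bar h=\tau$.

The same argument with $-d_j$ shows that $\inf h_j(t)=\tau$. Therefore $\zeta_j(t)=\zeta_0(t+j\tau)$, and a time translate of $\zeta_0$ solves \eqref{Z} with $\sigma>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:glob}]
\textbf{Step 1.} Let $t_n\to\infty$. By \eqref{win} at $x=0$, some car is within a bounded distance of the origin at time $t_n$. By Lemma~\ref{lm:liou} and Theorem~\ref{th:class}, along a subsequence the cars near the origin converge to cars on some $Q_q$. Choose $q(t)$ to minimize
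\[
\sum_{R=1}^\infty2^{-R}\sup_{|z_i(t)|\le R}|\rho_i(t)-Q_q(z_i(t))| ,
\]
where an empty supremum is $0$. The minimum tends to $0$ along a subsequence of every sequence of times, which proves \eqref{conv}. From now on we fix a sequence $t_n$ with local limit $Q_q$, and evaluate all positions and densities at time $t_n$.

\step2 Call a sequence of indices $j_n$ \emph{far left} or \emph{far right} if $z_{j_n}=o(t_n)$ and $z_{j_n}\to-\infty$ or $+\infty$, respectively. We claim that if $i_n\le j_n$ are far on the same side, then
\begin{equation}\label{mono}
\limsup_{n\to\infty}\,(\rho_{i_n}-\rho_{j_n})\le0 .
\end{equation}
By Lemmas~\ref{lm:liou} and~\ref{lm:half}, all limit values of these densities lie in $[\rho_1^\pm,\rho_2^\pm]$. If \eqref{mono} fails, then along a subsequence there are $\mu\in(\rho_1^\pm,\rho_2^\pm)$ and $m_n\in[i_n,j_n)$ with $\rho_{m_n}\ge\mu>\rho_{m_n+1}$. In the limit we get a profile on a uniform road with $Q(x)\ge\mu\ge Q(x^\sharp)$. Lemma~\ref{lm:half} rules this out.

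By a diagonal argument, there are also far sequences on each side, receding as slowly as we like, along which the density tends to $Q_q(\pm\infty)$.

\step3 Let $f^L>\bar f$, so that $\rho_1^-<\hat\rho_-<\rho_2^-$, and let $j_n$ be far left. Choose $r_n=o(t_n)$ so large that $|z_{j_n}|$ and the errors in \eqref{macro} are $o(r_n)$. Then
\[
N(t_n,-r_n)-N(t_n,z_{j_n})\ge(\hat\rho_--o(1))\,r_n .
\]
So there is a far left sequence $i_n<j_n$ with $\rho_{i_n}\ge\hat\rho_--o(1)$. By \eqref{mono}, $\liminf\rho_{j_n}\ge\hat\rho_-$. The same holds for $j_n+m$, for each fixed $m\in\mathbb Z$. By Lemma~\ref{lm:half}, every limit profile around $j_n$ is the constant $\rho_2^-$. Thus $\rho_{j_n}\to\rho_2^-$ along every far left sequence. By Step 2, $Q_q(-\infty)=\rho_2^-$, and hence $Q_q=Q^\sharp$.

Now let $f^R>\bar f$, so that $\rho_1^+<\hat\rho_+<\rho_2^+$, and let $j_n$ be far right. In the same way, $N(t_n,z_{j_n})-N(t_n,r_n)\le(\hat\rho_++o(1))r_n$. This gives a far right sequence $i_n\ge j_n$ with $\rho_{i_n}\le\hat\rho_++o(1)$. As before, $\rho_{j_n}\to\rho_1^+$ along every far right sequence, and $Q_q=Q^\flat$. This proves (i) and (ii).

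\step4 To allow $R(t)=o(t)$, we need the density to tend to $Q_q(\pm\infty)$ along all far sequences. If $F<\min\{f^L,f^R\}$, Step 3 covers both sides. Suppose instead that $q_*>\rho_1^+$. In case (i), $Q^\sharp(+\infty)=\rho_2^+$, and Step 2 forces the limit $\rho_2^+$ along every far right sequence. In case (ii), $Q^\flat(-\infty)=\rho_1^-$, and Step 2 forces the limit $\rho_1^-$ along every far left sequence. For the single jump, $q_*>\rho_1^+$ by Theorem~\ref{th:jump}.
\end{proof}

\subsection{Case A: selection by mass}

Let $\bar f<F$, and write $\rho_-=\rho_1^-$, $\rho_+=\rho_2^+$ and $w_\pm=V_\pm\phi(\rho_\pm)$. For $q\in(\rho_1^+,q_*)$, let $T_q$ and $Z_q$ be the travel time and trajectory of $Q_q$. By Theorem~\ref{th:class}(iv), the limits
\[
A_\pm(q)=\lim_{x\to\pm\infty}\big[T_q(x)-x/w_\pm\big]
\]
exist. Define the mass of the profile by $m(q)=A_+(q)-A_-(q)$.

\begin{theorem}\label{th:A}
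The map $m$ is an increasing bijection from $(\rho_1^+,q_*)$ onto $\R$. Suppose that
\[
z_i(0)-i/\rho_\pm\to c_\pm\in\R\qquad\text{as }i\to\pm\infty .
\]
Define $q$ and $t_0$ by $m(q)=c_-/w_--c_+/w_+$ and $t_0=c_+/w_++A_+(q)$. Then
\[
\lim_{t\to\infty}\ \sup_{i\in\mathbb Z}\big|z_i(t)-Z_q(t+t_0+i\tau)\big|=0 .
\]
In particular, $\sup_i|\rho_i(t)-Q_q(z_i(t))|\to0$.
\end{theorem}

The hypothesis covers every perturbation of Riemann data that is summable in the densities, however large.

\begin{proof}
\textbf{Step 1.} The number $m(q)$ is the integral over $\R$ of $1/(k\phi(Q_q))-1/w_\pm$, with $w_\pm$ used on $\pm x>0$. The integrand is continuous and strictly increasing in $q$. By dominated convergence, so is $m$. At $q=\rho_1^+$ the integrand has a negative limit at $+\infty$, and at $q=q_*$ it has a positive limit at $-\infty$. By monotone convergence, $m$ is onto $\R$.

\step2 Write $Z=Z_q$, $\eta_i=T_q(z_i)$ and $\theta_i=\eta_i-t-t_0-i\tau$. By the choice of $q$ and $t_0$, we have $\theta_i(0)\to0$ as $|i|\to\infty$. Moreover,
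\[
\dot\theta_i=G(\eta_i,\theta_{i+1}-\theta_i),\qquad G(\eta,d)=\frac{v(Z(\eta+\tau+d)-Z(\eta))}{v(\sigma(\eta))}-1 .
\]
The function $G$ is bounded, is nondecreasing and uniformly Lipschitz in $d$, and vanishes at $d=0$. Lemma~\ref{lm:max} gives $|\theta_i(t)|\le M:=\sup_j|\theta_j(0)|$.

As $\eta\to\pm\infty$ and $d\to0$, the quantity $\tau\,\partial_dG$ tends to $g_+'(a_+)>1$ and $g_-'(b_-)<1$, respectively. So there are $p_1<1<p_2$ and $d_0>0$ such that, for $|d|\le d_0$,
\[
\tau\,\partial_dG\le p_1\ \text{ for very negative }\eta,\qquad \tau\,\partial_dG\ge p_2\ \text{ for very positive }\eta .
\]
Choose $\gamma>0$ so small that
\[
M(e^{\gamma\tau}-1)\le d_0,\qquad p_1(e^{\gamma\tau}-1)\le\gamma\tau\le p_2(1-e^{-\gamma\tau}).
\]
Given $\ve>0$, let $\beta(\xi)=\ve+M\min\{1,e^{\gamma(R-|\xi|)}\}$, where $R$ is large enough that $|\theta_i(0)|\le\beta(i\tau)$ for all $i$. Put $d=\beta(\xi+\tau)-\beta(\xi)$ and $B=\beta(\xi)-\ve$. For large $R$ and $|\eta-\xi|\le M+|t_0|$, we claim that
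\[
G(\eta,d)\le\beta'(\xi),\qquad G(\eta,-d)\ge-\beta'(\xi).
\]
For $\xi<-R$, this holds because $0\le d\le B(e^{\gamma\tau}-1)$ and $\beta'=\gamma B$. For $\xi>R$, it holds because $d=-B(1-e^{-\gamma\tau})$ and $\beta'=-\gamma B$. For $|\xi|<R$, we have $d\le0=\beta'$.

Lemma~\ref{lm:max}, applied to $\pm\theta_i-\beta(t+i\tau)$, now gives $|\theta_i(t)|\le\beta(t+i\tau)$. Hence
\begin{equation}\label{small}
\theta_i(t)\to0\quad\text{as }|t+i\tau|\to\infty,\quad\text{uniformly for }t\ge0 .
\end{equation}

\step3 Suppose that $|\theta_{i_n}(t_n)|\ge\ve_0>0$ with $t_n\to\infty$. By \eqref{small}, $t_n+i_n\tau$ is bounded, and so is $z_{i_n}(t_n)$. The data satisfy \eqref{mean} with $f^L=f^R=\bar f$. By Lemma~\ref{lm:liou}, a subsequence converges to cars on some profile $Q_{q'}$. The limit of $\theta$, viewed as a function of the position $x$, equals $T_q(x)-T_{q'}(x)+\mathrm{const}$. This function is monotone because the profiles are ordered, and it tends to $0$ at both ends by \eqref{small}. So it vanishes identically, a contradiction. Thus $\sup_i|\theta_i(t)|\to0$, and the theorem follows because $Z$ is Lipschitz.
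\end{proof}

\begin{remark}\label{rk:osc}
When $f^L=f^R<F$, the parameter $q(t)$ in \eqref{conv} need not converge. Take $z_i(0)=i/\rho_-$ for $i\le0$ and $z_i(0)=i/\rho_++c_i$ for $i>0$. Let $c_i\in[0,1]$ pass, in small increments, between long blocks of zeros and long blocks of ones. If $c_i$ is eventually $0$ or eventually $1$, Theorem~\ref{th:A} gives two different limit profiles. By Gronwall's inequality, changing $c_i$ for $i\ge n$ has an arbitrarily small effect on given cars over a given time interval when $n$ is large. Choosing the block lengths inductively therefore gives a solution with both profiles as limit points.
\end{remark}

\section{Concluding Remarks}

For a road with one rough stretch, we have found all stationary profiles and shown that they describe the large-time behavior near the stretch. The limit is $Q^\sharp$ when the demand exceeds the flux that gets through, and $Q^\flat$ when the supply does. In the balanced case the mean densities do not determine the limit, as Remark~\ref{rk:osc} shows. The largest flux $F$ carried by a profile is also the flux limiter of the macroscopic model.

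For the single jump, a queue does settle to a stationary pattern, and this pattern has a decaying oscillation in space. This is consistent with the persistent oscillations in the simulations of~\cite{Shen}.

Some quantitative questions remain open. The convergence in Theorems~\ref{th:glob} and~\ref{th:A} is obtained by compactness and has no rate. We do not know whether the exponent $1/2$ in Theorem~\ref{th:err} is optimal. Finally, $q_*$ and, on a general road, $F$ are characterized as thresholds of a backward initial value problem, and we have no closed formula for them.

\begin{thebibliography}{99}
\bibitem{ACC} F. Ancona, P. Cardaliaguet and A. Cesaroni, On micro-macro derivation of traffic flow models with $(A,B)$-connection and its stability, arXiv:2610.21519.
\bibitem{AS} S. Armstrong and C. Smart, Quantitative stochastic homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
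\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{CF} P. Cardaliaguet and N. Forcadel, Microscopic derivation of a traffic flow model with a bifurcation, arXiv:2111.07619.
\bibitem{CFGM} P. Cardaliaguet, N. Forcadel, T. Girard and R. Monneau, Conservation laws and Hamilton--Jacobi equations on a junction: the convex case, \emph{Discrete Contin. Dyn. Syst.} 44 (2024).
\bibitem{CS} J. Chien and W. Shen, Stationary wave profiles for nonlocal particle models of traffic flow on rough roads, arXiv:1902.08537.
\bibitem{CY} K. Cooke and J. Yorke, Some equations modelling growth processes and gonorrhea epidemics, \emph{Math. Biosci.} 16 (1973).
\bibitem{DR} M. Di Francesco and M. D. Rosini, Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit, \emph{Arch. Ration. Mech. Anal.} 217 (2015).
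\bibitem{DS} M. Di Francesco and G. Stivaletta, Convergence of the follow-the-leader scheme for scalar conservation laws with space dependent flux, arXiv:1901.03618.
\bibitem{FS} N. Forcadel and W. Salazar, Homogenization of a discrete model for a bifurcation and application to traffic flow, \emph{J. Math. Pures Appl.} 136 (2020).
\bibitem{FrS} H. Freist\"uhler and D. Serre, $L^1$ stability of shock waves in scalar viscous conservation laws, \emph{Comm. Pure Appl. Math.} 51 (1998).
\bibitem{GM} A. Ghorbel and R. Monneau, Existence and nonexistence of semidiscrete shocks for a car-following model in traffic flow, \emph{SIAM J. Math. Anal.} 46 (2014).
\bibitem{HR} H. Holden and N. H. Risebro, The continuum limit of Follow-the-Leader models: a short proof, arXiv:1709.07661.
\bibitem{IM} C. Imbert and R. Monneau, Flux-limited solutions for quasi-convex Hamilton--Jacobi equations on networks, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017).
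\bibitem{Shen} W. Shen, Traveling wave profiles for a Follow-the-Leader model for traffic flow with rough road condition, \emph{Netw. Heterog. Media} 13 (2018), 449--478. Statement numbers refer to arXiv:1711.01819.
\bibitem{SS} W. Shen and K. Shikh-Khalil, Traveling waves for a microscopic model of traffic flow, arXiv:1709.08892.
\end{thebibliography}

\end{document}
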